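\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Finite coverings of normal surfaces and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Removing the singular points of a projective surface can make its
fundamental group much larger. Bogomolov and Katzarkov \cite{BK} used this
to produce quotients of surface groups of Burnside type. Their comparison
theorem \cite[Theorem 2.4]{BK} leads back from the open surface to a
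projective one. This paper gives a short proof of it. All references to
\cite{BK} are to the 1997 arXiv text.

Let $V$ be a normal complex projective surface, let $Q$ be a finite set
containing its singular points, and put $V^\circ=V-Q$. For $q\in Q$ let
$U_q$ be the intersection of $V$ with a small ball centered at $q$. Put
$U_q^\circ=U_q-q$ and $L_q=\pi_1(U_q^\circ)$. Choose normal subgroups
$K_q\subset L_q$ of finite index, and let $K_Q\subset\pi_1(V^\circ)$ be
the normal subgroup generated by their images. The covering $M_q^\circ$ of
$U_q^\circ$ defined by $K_q$ is completed by one point to a normal finite
covering $M_q\to U_q$ with group $G_q=L_q/K_q$.

\begin{theo}\label{main}
There are a normal projective surface $F$ and a finite surjective map
$r:F\to V$ with the following properties.

1) The surface $F^\circ=r^{-1}(V^\circ)$ is smooth, and
$\pi_1(F^\circ)\to\pi_1(V^\circ)$ is an isomorphism.

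2) If $U_q$ is small enough, $r^{-1}(U_q)$ is a disjoint union of copies
of the covering $M_q$.

3) The map $r$ induces an isomorphism
$\pi_1(F)\cong\pi_1(V^\circ)/K_Q$.

In particular, if $V$ has only quotient singularities and all $K_q$ are
trivial, then $F$ is smooth and $\pi_1(F)\cong\pi_1(V^\circ)$.
\end{theo}

We do not need the hypothesis of \cite{BK} that $K_q$ contains the kernel
of $L_q\to\pi_1(V^\circ)$. On the other hand, the statement printed there
has ``smooth'' in place of ``normal'' for all $V$ and all such $K_q$.
\emph{In that form it is false}, already for a Kummer surface (section
3.1). The next theorem proves the printed conclusion in every case in
which it holds.

\begin{theo}\label{smooth}
A smooth projective surface $F$ and a finite surjective map $r:F\to V$
with property 3) exist if and only if $V$ has only quotient singularities,
$K_Q$ is finite, and the map $\pi_1(V^\circ)\to\pi_1(V^\circ)/K_Q$ splits.
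\end{theo}

The idea of cutting $F$ out of a projective bundle and applying the
Lefschetz theorem is taken from \cite{BK}, where an earlier special case
is credited to Koll\'ar \cite{K}. The argument of \cite{BK} first makes
the coverings $M_q$ algebraic by Artin approximation. It then glues a
singular compactification $W$ of the bundle, computes the fundamental
group of $W$ minus a subset of codimension at least three, and constructs
an ample line bundle on $W$.

Kresch and Vistoli \cite{KV} use a compactification of this kind to
construct finite coverings of quotient stacks. Hu and Wu
\cite[Lemma 6]{HW}, who credit \cite[Lemma 7.1]{OAI}, use it to realize
the group of a smooth projective orbifold of any dimension by a smooth
surface; see also \cite{JL}. Theirs is the shortest argument we know for
quotient singularities. It still has to prove that the compactification is
projective, bound the locus of nontrivial stabilizers, and compute the
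fundamental group of its complement. It also relies on the tangent bundle,
which is not available when $M_q$ is singular. In that case a bundle can
be obtained, after algebraization, from Mathur's resolution theorem for
normal two-dimensional stacks \cite{Ma}.

Our proof never compactifies the bundle and never makes $M_q$ algebraic.
We cut a surface $F^\circ$ out of an ordinary projective bundle over
$V^\circ$, whose fundamental group is that of $V^\circ$. The implicit
function theorem shows that over $U_q^\circ$ this surface is a union of
copies of $M_q^\circ$, so it is closed up by adding finitely many points.
For quotient singularities and trivial $K_q$ this is the whole proof
(section 2.3). In general the bundle comes from one Mayer--Vietoris
sequence (sections 2.1 and 2.2).

Section 3 treats smoothness, and section 4 recovers the Burnside type
groups of \cite{BK}. The classical theorems we use are stated in Appendix
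A. No result of the papers discussed above is used.

\section{The general construction}

We take the $U_q$ pairwise disjoint and shrink them when convenient. The
inclusions $V^\circ\subset V$ and $U_q^\circ\subset U_q$ are denoted by
$j$. Sheaves are analytic. Fix a very ample line bundle $H$ on $V$ and a
trivialization of $H$ over each $U_q$.

\subsection{Flat bundles - a local construction}

In this subsection $q$ is fixed and omitted from the notation. Let
$p:M\to U$ be the covering and let $m$ be its point over $q$. A
finite-dimensional representation $A$ of $G$ defines a vector bundle
$E_A=(M^\circ\times A)/G$ on $U^\circ$. Its sections are the equivariant
holomorphic maps $M^\circ\to A$. They extend over $m$ because $M$ is
normal. Hence
\begin{equation}\label{push}
 j_*E_A=(p_*\OO_M\otimes A)^G,
\end{equation}
and this sheaf is coherent since $p$ is finite.

\begin{lemma}\label{local}
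Suppose that $\dim A=n+1\ge2$ and that $\det A$ is trivial. After
shrinking $U$ there is an exact sequence of vector bundles on $U^\circ$
\[ 0\to\OO^{\oplus n}\to E_A\to\OO\to0. \]
\end{lemma}

\begin{pf}
We may assume that a finite-dimensional space $B$ of sections generates
$j_*E_A$ on $U$. Then evaluation $U^\circ\times B^n\to E_A^{\oplus n}$ is
a submersion. The tuples of rank $i<n$ form a submanifold of
$E_A^{\oplus n}$ of codimension $(n-i)(n+1-i)\ge2$. By Sard's theorem
there are $s_1,\dots,s_n\in B$ which are linearly dependent only on a
discrete subset of $U^\circ$.

Regard the $s_i$ as maps $M\to A$. Their $n\times n$ minors define an
analytic subset of $M$ which is discrete away from $m$. It therefore has
dimension at most zero and cannot accumulate at $m$. So the $s_i$ are
independent at every point of a smaller $U^\circ$. The quotient of $E_A$
by their span is $\det E_A\cong\OO$.
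\end{pf}

\subsection{The global bundle}

We now extend these bundles to $V^\circ$.

\begin{lemma}\label{global}
Let $A_q$ be representations of the groups $G_q$, all of dimension
$n+1\ge2$ and with trivial determinant. After shrinking the $U_q$ there is
a holomorphic vector bundle $E$ on $V^\circ$ with
$E|_{U_q^\circ}\cong E_{A_q}$ for all $q$.
\end{lemma}

\begin{pf}
Put $\mathcal{L}=(H^k)^{\oplus n}$, with $k$ so large that
$H^2(V,\mathcal{L})=0$. Since $H$ is trivialized on $U_q$, the extension
of Lemma \ref{local} is a class in $H^1(U_q^\circ,\mathcal{L})$. The $U_q$
are Stein, so $H^1(U_q,\mathcal{L})=0$. Thus the Mayer--Vietoris sequence
of $V=V^\circ\cup\bigcup_q U_q$ reads
\[ H^1(V^\circ,\mathcal{L})\to\bigoplus_q H^1(U_q^\circ,\mathcal{L})
   \to H^2(V,\mathcal{L})=0 . \]
Hence the local extensions are the restrictions of a single extension
$0\to\mathcal{L}\to E\to\OO\to0$ on $V^\circ$.
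\end{pf}

\begin{rem}
Lemma \ref{local} is a form of Bourbaki's exact sequence
\cite[VII, \S4.9]{B}. Globalizing local extensions by the vanishing of an
$H^2$ is Serre's method. Schr\"oer and Vezzosi combine the two, for
modules over algebraic local rings, in the proof of
\cite[Theorem 2.1]{SV}. Working with analytic neighborhoods is what
removes the need for approximation.
\end{rem}

\subsection{Proof of the comparison theorem}

This subsection proves Theorem \ref{main}. Let $A_q$ be the sum of two
copies of the regular representation of $G_q$ and of enough trivial
summands to give all $A_q$ the same dimension $n+1\ge2$. Its determinant
is trivial, so Lemma \ref{global} provides a bundle $E$. We write
$\PP(\cdot)$ for the space of one-dimensional quotients, so that
$\Sym^dA_q$ is the space of forms of degree $d$ on $\PP(A_q)$. The group
$G_q$ acts faithfully on $\PP(A_q)$, because $A_q$ is faithful and has a
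nonzero fixed vector.

Fix $d\ge2$ divisible by all $|G_q|$ and put $\mathcal{S}=j_*\Sym^dE$. By
(\ref{push}) the sheaves $j_*E$ and $\mathcal{S}$ are coherent. By GAGA
they are algebraic, and so is the map $\Sym^d(j_*E)\to\mathcal{S}$. Thus
$P=\PP(E)$ is a smooth quasiprojective variety. It is a $\PP^n$-bundle
over $V^\circ$, so $\pi_1(P)=\pi_1(V^\circ)$.

Choose $l$ such that $\mathcal{S}\otimes H^l$ is globally generated, and
put $\Sigma=H^0(V,\mathcal{S}\otimes H^{l+1})$. The linear system $\Sigma$
embeds $P$ in a projective space, by the Veronese and Segre embeddings.
Global generation also shows that the evaluation maps
\begin{equation}\label{eval}
 \Sigma\to\Sym^dE_v\otimes H_v^{l+1}\quad(v\in V^\circ),\qquad
 \Sigma\to(\Sym^dA_q)^{G_q}\quad(q\in Q)
\end{equation}
are surjective. In the second one a section is regarded, by (\ref{push}),
as an equivariant map $M_q\to\Sym^dA_q$ and is evaluated at the point
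$m_q$ over $q$. The stalk $\mathcal{S}_q$ maps onto all invariant forms
because it contains the corresponding constant maps.

Take general $f_1,\dots,f_n\in\Sigma$ and define
\[ F^\circ=\{f_1=\dots=f_n=0\}\subset P. \]
By the theorems of Bertini and Lefschetz, $F^\circ$ is a smooth connected
surface with $\pi_1(F^\circ)\cong\pi_1(P)=\pi_1(V^\circ)$.

\begin{lemma}\label{finite}
The map $F^\circ\to V^\circ$ is finite and surjective.
\end{lemma}

\begin{pf}
We count dimensions as in \cite{KV}. Let $i\le n$, and suppose that
$f_1,\dots,f_{i-1}$ cut every fiber $P_v$ in a set of pure dimension
$n-i+1\ge1$. Any $d+1$ distinct points impose independent conditions on
forms of degree $d$. So by (\ref{eval}) the elements of $\Sigma$ which
vanish on some component of this set form a finite union of subspaces of
codimension at least $d+1\ge3$. As $v$ has only two parameters, a general
$f_i$ vanishes on no component of any fiber.

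By induction $F^\circ\to V^\circ$ has finite nonempty fibers. This
condition on $(f_1,\dots,f_n)$ is constructible, so it holds for a general
tuple. The map is proper, hence finite.
\end{pf}

\begin{lemma}\label{sheets}
For small $U_q$, the part of $F^\circ$ over $U_q^\circ$ is a disjoint
union of copies of the covering $M_q^\circ$.
\end{lemma}

\begin{pf}
We omit the index $q$. The invariant forms of degree $d$ have no common
zero on $\PP(A)$. Indeed, if a linear form $\lambda$ vanishes nowhere on
the orbit of $y$, then $(\prod_{g\in G}g\lambda)^{d/|G|}$ does not vanish
at $y$. By (\ref{eval}), $f_1(m),\dots,f_n(m)$ are general invariant
forms. By Bertini's theorem their zero sets meet transversally in a finite
set $Z$, and $Z$ misses the proper closed subset of points with nontrivial
stabilizer. So $G$ acts freely on $Z$.

By the implicit function theorem and the compactness of $\PP(A)$, the
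common zeros of nearby $n$-tuples of forms are given by $|Z|$ holomorphic
functions of the coefficients, with distinct values. Hence, for small $U$,
the set
\[ \Gamma=\{(x,y)\in M\times\PP(A):\ f_1(x)(y)=\dots=f_n(x)(y)=0\} \]
is a disjoint union of graphs $\Gamma_z$ of holomorphic maps
$M\to\PP(A)$, with $(m,z)\in\Gamma_z$ for $z\in Z$. These graphs are the
connected components of $\Gamma$, so $g\Gamma_z=\Gamma_{gz}$. Thus $G$
permutes them freely, and $\Gamma/G$ consists of one copy of $M$ for each
orbit in $Z$. Over $U^\circ$ this quotient is $F^\circ$.
\end{pf}

Complete each copy of $M_q^\circ$ in $F^\circ$ to a copy of $M_q$. We get
a connected normal complex surface $F$ with a finite surjective map
$r:F\to V$. It is projective by GAGA, and properties 1) and 2) hold by
construction. Each $M_q$ is contractible and $\pi_1(M_q^\circ)=K_q$. By
van Kampen's theorem, $\pi_1(F)$ is the quotient of
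$\pi_1(F^\circ)=\pi_1(V^\circ)$ by the normal closure of the images of the
$K_q$. This is 3).

Finally, if $K_q$ is trivial then $M_q$ is smooth by Mumford's theorem.
This completes the proof of Theorem \ref{main}. \hfill$\Box$

\begin{rem}
If all $K_q$ are trivial, Lemmas \ref{local} and \ref{global} are not
needed. Each $G_q$ acts linearly in suitable coordinates on $M_q$, and we
can take $E=\Omega^1_{V^\circ}\oplus\OO$ and
$A_q=T^*_{m_q}M_q\oplus\C$. The condition on the determinant served only
to construct $E$.
\end{rem}

\section{Some remarks on smoothness}

\subsection{Two examples}

In both examples $K_q=L_q$, so the hypotheses of
\cite[Theorem 2.4]{BK} are satisfied.

Let $V=T/\pm1$, where $T$ is an abelian surface. Then
$\pi_1(V^\circ)=\Z^4\rtimes\Z/2$. This group is generated by its
involutions, which are conjugates of the generators of the local groups.
So $\pi_1(V^\circ)/K_Q$ is trivial. However, if $F$ is smooth and
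$r:F\to V$ is finite and surjective, then $\pi_1(F)=\pi_1(F-r^{-1}(Q))$
maps onto a subgroup of finite index in $\pi_1(V^\circ)$, by (A4). Thus
$\pi_1(F)$ is infinite.

Dropping the finiteness of $r$ does not repair the statement. Let $V$ be
the projective cone over a smooth plane cubic. The local group at the
vertex maps onto $\pi_1(V^\circ)=\Z^2$, so again $\pi_1(V^\circ)/K_Q$ is
trivial. A smooth projective surface which maps onto $V$ dominates the
cubic. It therefore has a nonzero holomorphic one-form and is not simply
connected.

\begin{rem}
When $M_q$ is singular, the variety $W$ of \cite{BK} is singular along its
whole fiber over $q$. This fiber has codimension two, so a complete
intersection surface cannot avoid it.
\end{rem}

\subsection{The case of smooth coverings}

Here we prove Theorem \ref{smooth}. Suppose first that its three
conditions hold. Theorem \ref{main}, applied to the trivial subgroups of
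the $L_q$, gives a smooth projective surface $F_0$, finite over $V$, with
$\pi_1(F_0)=\pi_1(V^\circ)$. The image of a splitting is a subgroup of
finite index $|K_Q|$. The corresponding unramified covering $F$ of $F_0$
is the required surface.

Conversely, let $F$ be smooth and let $r$ be finite and surjective with
property 3). The image of $\pi_1(F)=\pi_1(F-r^{-1}(Q))$ in
$\pi_1(V^\circ)$ is a complement to $K_Q$ by 3), and it has finite index
by (A4). So the quotient map splits and $K_Q$ is finite.

Let $x\in r^{-1}(q)$, and choose a coordinate ball $B$ around $x$ with
$r(B-x)\subset U_q^\circ$. For a small enough $U'_q\subset U_q$, the
component $B'$ of $r^{-1}(U'_q)$ through $x$ lies in $B$. The map
$B'-x\to U'_q-q$ is finite and surjective, so the image of $\pi_1(B'-x)$
in $L_q$ has finite index. This image is trivial, since $B-x$ is simply
connected. Thus $L_q$ is finite, and $q$ is at worst a quotient
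singularity. \hfill$\Box$

\medskip
More groups are reached if the map is allowed to contract curves.

\begin{corr}
Suppose that $V$ has only quotient singularities, or that $K_Q$ is
trivial. Then $\pi_1(V^\circ)/K_Q$ is the fundamental group of a smooth
projective surface which is generically finite over $V$.
\end{corr}

\begin{pf}
Let $F'$ be the minimal resolution of the surface $F$ of Theorem
\ref{main}. In the first case each $M_q$ is at worst a quotient
singularity. Its resolution retracts onto a point or a tree of smooth
rational curves, so the van Kampen computation is unchanged. In the second
case the surjection $\pi_1(F^\circ)\to\pi_1(F')$ is injective, because its
composition with $\pi_1(F')\to\pi_1(F)$ is an isomorphism.
\end{pf}

\section{Fiber groups}

In this section we apply Theorem \ref{main} to the base change
construction of \cite[sections 2.1 and 2.2]{BK}.

Let $X\to C$ be a map from a smooth projective surface onto a smooth
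curve, with connected fibers of genus $g$ and only nondegenerate critical
points. Let $R\to C$ be a finite map from a smooth connected curve. Put
$S=X\times_CR$, with projection $\phi:S\to R$, and let $Q\subset S$ be the
preimage of the critical points. Near $q\in Q$ the surface $S$ has the
equation $xy=u^{N_q}$, where $\phi=u$ and $N_q$ is the ramification index
of $R\to C$ at $\phi(q)$.

Let $\pi_g$ be the fundamental group of a smooth fiber, and let
$s_q\in\pi_g$ be a vanishing cycle of $q$. Let $\Xi\subset\pi_g$ be the
normal subgroup generated by the orbits of the elements $s_q^{N_q}$ under
the monodromy of $\phi$. In the terminology of \cite{BK}, $\pi_g/\Xi$ is a
Burnside type quotient.

\begin{theo}
There is a smooth projective surface $F$, finite over $S$, with
$\pi_1(F)\cong\pi_1(S-Q)$. If $R$ has positive genus, there is an exact
sequence
\[ 1\to\pi_g/\Xi\to\pi_1(F)\to\pi_1(R)\to1. \]
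\end{theo}

\begin{pf}
The surface $S$ has only quotient singularities, so the first statement is
part of Theorem \ref{main}.

Let $D$ be a small disc around a critical value of $\phi$, and let $\Phi$
be a smooth fiber over a point of $D$. For each $q$ over $D$ put $N=N_q$
and
\[ B_q=\{xy=u^N,\ |x|\le\epsilon,\ |y|\le\epsilon,\ u\in D\}. \]
Outside the interiors of the $B_q$ the family over $D$ is a product. The
map $(a,b)\mapsto(a^N,b^N,ab)$ presents $B_q-q$ as the quotient of a
punctured star-shaped neighborhood of $0\in\C^2$ by a free action of
$\Z/N$. So $\pi_1(B_q-q)=\Z/N$. The annulus $\Phi\cap B_q$ has connected
preimage $\{ab={\rm const}\}$, so its core $s_q$ generates this group. By
van Kampen's theorem, $\pi_1(\phi^{-1}(D)-Q)$ is the quotient of
$\pi_1(\Phi)$ by the relations $s_q^{N}=1$.

Let $\tilde S$ be the pullback of $S-Q$ to the universal covering of $R$,
which is topologically a plane. Since $\tilde S$ is connected,
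$\pi_1(S-Q)\to\pi_1(R)$ is onto, with kernel $\pi_1(\tilde S)$. Exhaust
the plane by closed discs with no critical values on their boundaries.
Each retracts onto a union of small discs around its critical values,
joined by arcs to the base point, and the retraction lifts to the family.
By van Kampen's theorem and passage to the limit,
$\pi_g\to\pi_1(\tilde S)$ is onto and its kernel lies in $\Xi$.
Conversely, every generator of $\Xi$ is freely homotopic in $\tilde S$ to
one of the local relators. Hence $\pi_1(\tilde S)=\pi_g/\Xi$.
\end{pf}

\begin{rem}
The description of the kernel is that of \cite[Theorems 2.1 and 2.3]{BK};
we do not consider it for a rational base $R$. The smooth surface in
\cite[section 2.2]{BK} is constructed for exponents which are odd or
divisible by four, and its group maps onto a subgroup of finite index in
$\pi_1(S-Q)$. Here the exponents are arbitrary and the map is an
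isomorphism.
\end{rem}

\section{Appendix A - Classical results}

This appendix states the facts quoted above.

\medskip\noindent
{\bf (A1) Local coverings.} A small $U_q$ is Stein and is a cone over the
link of $q$ \cite[Theorem 2.10]{Mi}. A finite unramified covering of
$U_q^\circ$ extends uniquely to a finite covering of $U_q$ by a normal
complex space \cite{GR}. If connected, this space is the cone over the
corresponding covering of the link. A normal surface point with trivial
local fundamental group is smooth \cite{Mu}. Hence $L_q$ is finite exactly
when $q$ is at worst a quotient singularity.

\medskip\noindent
{\bf (A2) GAGA and Serre's theorems} \cite{Se}. On a projective variety,
algebraic and analytic coherent sheaves form equivalent categories with
the same cohomology. A coherent sheaf twisted by a high power of an ample
bundle is globally generated and has no higher cohomology. A complex space
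finite over a projective variety is projective, as one sees by applying
the equivalence to the direct image of its structure sheaf.

\medskip\noindent
{\bf (A3) Bertini and Lefschetz.} On a smooth complex variety, $n$ general
members of a linear system without base points meet transversally, and
their intersection misses any given closed subset of dimension less than
$n$. Let $P$ be a smooth connected locally closed subvariety of dimension
$n+2$ in a projective space. Its intersection with a general linear
subspace of codimension $n$ is connected, and the inclusion into $P$
induces an isomorphism of fundamental groups
(\cite[Part II, 1.2]{GM}, \cite[Theorem 1.1.3]{HL}).

\medskip\noindent
{\bf (A4) Finite maps.} If $Y\to Z$ is a finite surjective holomorphic map
of connected complex manifolds, the image of $\pi_1(Y)$ has finite index
in $\pi_1(Z)$. Indeed, the map lifts to the connected covering of $Z$
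defined by this image. The lift is finite between connected manifolds of
the same dimension, hence surjective. So that covering has finite fibers.

\end{document}
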